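\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\hgl}{\widehat{\mathfrak{gl}}_\infty}
\newcommand{\hf}{\frac12}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\eps}{\epsilon}
\newcommand{\bt}{\mathbf t}
\newcommand{\PP}{\mathcal P}
\newcommand{\X}{\mathsf X}
\newcommand{\A}{\mathsf A}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Bloch-Okounkov functions of quasifinite modules]
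{The Bloch-Okounkov correlation functions of quasifinite modules of classical type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Taylor and Wang studied Bloch-Okounkov $n$-point functions on integrable modules over the Lie algebras $b_\infty$, $c_\infty$, $d_\infty$. They asked for these functions on the individual irreducible modules of type $D$, and at negative levels.

We give a finite formula, valid for all $n$, on every irreducible quasifinite highest weight module over these algebras, at any complex level. It is a linear combination of explicit contour integrals, with coefficients determined by finitely many Kazhdan-Lusztig polynomials. For all irreducible integrable modules, and for the negative level modules dual to the classical groups, we give closed formulas in theta and partial theta functions. This answers both questions and corrects the earlier formulas at levels above one. We also compute the $n$-point $\hgl$-function of level $-1$, which was left open by Cheng, Taylor and Wang.
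\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The earlier works}

The $n$-point function of Bloch and Okounkov \cite{BO, Ok} is a trace over a level one $\hgl$-module, and they evaluated it by determinants of theta functions. Cheng and Wang \cite{CW} considered the same trace at higher levels. Taylor and Wang \cite{TW} then treated the integrable modules of $b_\infty$, $c_\infty$ and $d_\infty$, using the Howe dualities of \cite{W1}. In type $D$ they often had to take the trace over a sum of two irreducible modules. At half-integral levels their answer involves a recursion on $n$, whose first term had been found in \cite{W2}.

Two of the problems posed in \cite[Section 1.4]{TW} have received partial answers. The first is to separate the two summands in type $D$. Taylor \cite{T} introduced a parity operator for this purpose at half-integral levels, and left the integral levels open. The second concerns negative levels. Cheng, Taylor and Wang \cite{CTW} expressed the functions at the bottom negative levels by basic hypergeometric series for $n\le 2$, and left general $n$ open.

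The higher level formulas in these papers also need a correction. On a tensor product of Fock spaces, a Lie algebra element acts as the sum of its actions on the factors, whereas the traces were computed as if it acted as their product. Remark~\ref{rem:error} gives a counterexample. (For the product operator itself, see \cite[Section 4]{BM}.) The results of \cite{TW} at levels $\hf$ and $1$ are not affected, and neither is the method used there for $q$-dimensions.

\subsection{The goal}

The $n$-point function makes sense on every quasifinite highest weight module. Our goal is to determine it on this whole class in types $B,C,D$, with no assumption of integrability, integrality or unitarity. We prove the following for all $n$.

\begin{enumerate}
\item The functions of level $\pm\hf$ and the $\hgl$-function of level $-1$ are explicit finite sums of products of theta and partial theta functions and their derivatives, with theta denominators (Theorems~\ref{th:half} and~\ref{th:minus}).
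\item So are the functions of all irreducible integrable modules, and of all irreducible negative level modules dual to $Sp(2l)$ or $O(M)$ (Theorem~\ref{th:howe}).
\item The function of an arbitrary irreducible quasifinite highest weight module, of any level $c\in\C$, is a finite linear combination of explicit contour integrals (Theorem~\ref{th:main}). The coefficients and the numbers of integrations do not depend on $n$. The integrands are built from theta functions if $2c\in\Z$, and from infinite products and Lambert series otherwise.
\end{enumerate}

\subsection{Our approach}

We collect the correlation functions into a generating function which is multiplicative on tensor products. At level $\pm\hf$ we take its logarithm, as is done for connected $q$-brackets of strict and self-conjugate partitions (cf. \cite{IS, WY}). At level $-1$ we invert the level one function and sum residues. Partial theta functions then appear for the same reason as in the Fourier coefficients of Jacobi forms of negative index \cite{BCR}.

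The passage to higher levels by Howe duality and the Weyl character formula is the method of \cite{CW, TW, CTW}. To separate the summands in type $D$ we also take traces on the second component of the orthogonal group, which extends the idea of \cite{T}.

Most quasifinite modules do not occur in these dualities. For them we start from the Kazhdan-Lusztig character formula, which is a sum over an infinite Weyl group. The main step is Proposition~\ref{prop:finite}: the coefficients in this sum depend on a finite amount of data and on one unbounded integer, and they are quasi-polynomial in that integer. The statement is in the spirit of representation stability (cf. \cite{SS}), and we deduce it from properties of Lusztig's $\mathbf a$-function. A Vandermonde identity then sums the series.

\subsection{Open questions}

We do not know whether the integrals in Theorem~\ref{th:main} with $2c\in\Z$ always reduce to theta and partial theta functions of one variable. In type $A$ we treat only the modules dual to $GL(l)$. The geometric question raised in \cite{TW} is not addressed here.

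\subsection{Organization}

Section~\ref{sec:prelim} fixes notations and introduces the generating function. Sections~\ref{sec:bottom}, \ref{sec:howe} and~\ref{sec:all} prove the results (1), (2) and (3) respectively. References to numbered statements of \cite{TW} follow its arXiv version.

\section{The preliminaries}\label{sec:prelim}

\subsection{Classical Lie algebras and quasifinite modules}

Let $\g$ be one of the subalgebras $b_\infty,c_\infty,d_\infty$ of $\hgl$, defined as in \cite[Section 2.1]{TW}, with central element $C$. For $i\ge1$ we use the following notations.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
\g & h_i & r_i & \rho_i & \gamma(t) & \delta(x)\\ \hline
b_\infty & E_{ii}-E_{-i,-i} & i & i-\hf & (t+1)/(t-1) & 1-x\\
c_\infty & E_{ii}-E_{1-i,1-i} & i-\hf & i & 2/(t^{1/2}-t^{-1/2}) & 1-x^2\\
d_\infty & E_{ii}-E_{1-i,1-i} & i-\hf & i-1 & 2/(t^{1/2}-t^{-1/2}) & 1
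\end{array}
\]
Define $\ep_i$ by $\ep_i(h_j)=-\delta_{ij}$ and $\ep_i(C)=0$. The positive roots are $\ep_j\pm\ep_i$ for $i<j$, together with $\ep_i$ in type $B$ and $2\ep_i$ in type $C$. The roots involving only $\ep_1,\dots,\ep_R$ generate a classical Lie algebra $\g_R$ of rank $R$ (for $R\ge2$). Its Cartan subalgebra has basis $C-h_1,\dots,C-h_R$, and its Weyl vector is $\sum_{i\le R}\rho_i\ep_i$.

A weight $\Lambda$ is \emph{quasifinite} if it is a finite complex linear combination of fundamental weights. Thus the level $c=\Lambda(C)$ and the numbers $\Lambda(h_i)$ are arbitrary, subject to $\Lambda(h_i)=0$ for large $i$. The irreducible highest weight module $L(\Lambda)$ remains irreducible over $\bigcup_R\g_R$. If infinitely many labels of a highest weight are nonzero, the module has infinite-dimensional graded pieces (cf. \cite{KWY}), and there is no trace to compute.

Set
\[
L_0=\sum_{i\ge1} r_ih_i,\qquad
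\X(t)=\sum_{i\ge1}(t^{r_i}-t^{-r_i})h_i+\gamma(t)C .
\]
Then $\X(t)$ is the operator $\mathsf B(t)$, $\mathsf C(t)$ or $\mathsf D(t)$ of \cite{TW}. Our $L_0$ is the Fock space energy operator used there, without the constant $c/8$ that is added in type $B$.

\begin{definition}
The $n$-point function of a $\g$-module $M$ is $\tr_M q^{L_0}\X(t_1)\cdots\X(t_n)$.
\end{definition}

For $B\subseteq[n]=\{1,\dots,n\}$ and $\eps\in\{\pm1\}^B$, write
\[
\bt_B^\eps=(t_j^{\eps_j})_{j\in B},\qquad t_B^\eps=\prod_{j\in B}t_j^{\eps_j},\qquad [\eps]=\prod_{j\in B}\eps_j .
\]
We omit $\eps$ when all signs are $+1$. Throughout, $0<q<1$, the $t_j$ lie on the unit circle and have fixed square roots, and $t_B^\eps\ne1$ for $B\neq\emptyset$. Other values are reached by analytic continuation. The letter $\PP$ denotes a set partition of $[n]$, with $|\PP|$ blocks.

\subsection{A multiplicative generating function}

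Let $\ch M=\tr_M\prod_ix_i^{h_i}$. We always evaluate functions of $x_1,x_2,\dots$ at
\begin{equation}\label{eq:x}
x_i=q^{r_i}\exp\Big(\sum_{j=1}^nu_j(t_j^{r_i}-t_j^{-r_i})\Big),
\end{equation}
where the $u_j$ are small complex numbers. Note that $x_i/q^{r_i}\to1$ uniformly in $i$ as $u\to0$.

The series $\ch L(\Lambda)$ converges absolutely and uniformly for small $u$. Indeed, suppose that $\Lambda(h_i)=0$ for $i>i_0$. The root vectors of $\ep_i-\ep_j$ with $i_0<i<j$ kill the highest weight vector. The other negative roots $\alpha$ have $L_0$-degree $\deg\alpha\ge1$, and $\sum_\alpha q^{\deg\alpha}<\infty$. The PBW theorem therefore dominates $\ch L(\Lambda)$ by a convergent product.

For a function $\chi$ of the $x_i$ which is analytic at $u=0$, and for $c\in\C$, define
\[
\langle\chi\rangle_c=\chi\cdot\exp\Big(c\sum_ju_j\gamma(t_j)\Big)
\quad\text{in } \C[u_1,\dots,u_n]/(u_1^2,\dots,u_n^2).
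\]
Put $u_B=\prod_{j\in B}u_j$. If $M$ has level $c$, we abbreviate $\langle\ch M\rangle_c$ to $\langle M\rangle$.

\begin{lemma}\label{lem:mult}
We have $\langle\chi\chi'\rangle_{c+c'}=\langle\chi\rangle_c\langle\chi'\rangle_{c'}$ and
\[
\langle M\rangle=\sum_{B\subseteq[n]}u_B\tr_Mq^{L_0}\prod_{j\in B}\X(t_j).
\]
In particular, the $n$-point function of $M$ is the coefficient of $u_1\cdots u_n$ in $\langle M\rangle$.
\end{lemma}

\begin{proof}
The first identity is clear. By \eqref{eq:x} we have $\langle M\rangle=\tr_Mq^{L_0}\exp\sum_ju_j\X(t_j)$, which gives the second.
\end{proof}

\begin{remark}\label{rem:error}
So the $n$-point function of $M\otimes M'$ is a sum over all ways of distributing $t_1,\dots,t_n$ between the factors. In \cite[Lemmas 3.5 and 3.8]{TW} it is taken to be the product of the two $n$-point functions. To see that this changes the answer, take the vacuum $c_\infty$-module of level $l$ and $n=1$. The constant term in $q$ is the vacuum eigenvalue $l\gamma(t)$, while \cite[Theorem 5.1]{TW} gives $\gamma(t)^l$. The same step enters the other higher level $n$-point formulas of \cite{CW, TW, CTW, T}.
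\end{remark}

For a monomial $x^\alpha=\prod x_i^{\alpha_i}$ put $|\alpha|=\sum\alpha_ir_i$ and $\alpha(t)=\sum\alpha_i(t^{r_i}-t^{-r_i})$. Let $\Li_{1-p}(y)=(y\,d/dy)^{p-1}\frac y{1-y}$ for $p\ge1$.

\begin{lemma}\label{lem:prod}
Let $\chi=\prod(1-\zeta x^\alpha)^e$, taken over a family of triples $(\zeta,\alpha,e)$ with $\zeta,e$ bounded, $x^\alpha$ of degree $1$ or $2$, and $\sum q^{|\alpha|}<\infty$. Assume that no factor vanishes at $u=0$. Then
\[
\langle\chi\rangle_c=\chi|_{u=0}\cdot\exp\Big(c\sum_ju_j\gamma(t_j)
-\sum_{B\ne\emptyset}u_B\sum_{(\zeta,\alpha,e)}e\,\Li_{1-|B|}(\zeta q^{|\alpha|})\prod_{j\in B}\alpha(t_j)\Big).
\]
\end{lemma}

\begin{proof}
The derivative $\partial/\partial u_j$ acts on a function of $y=\zeta x^\alpha$ as $\alpha(t_j)\,y\,d/dy$. Apply this to each term $\log(1-y)$ of $\log\chi$.
\end{proof}

The coefficient of $u_1\cdots u_n$ in $\exp\sum_{B\neq\emptyset} u_Bk_B$ is the finite sum $\sum_\PP\prod_{B\in\PP}k_B$.

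\subsection{The main result of \cite{BO}}

Let $(a;q)_\infty=\prod_{i\ge0}(1-aq^i)$, and set
\[
\Theta(t)=(t^{\hf}-t^{-\hf})\frac{(qt;q)_\infty(q/t;q)_\infty}{(q;q)_\infty^2},\qquad
\vartheta(z)=(q^\hf z;q)_\infty(q^\hf/z;q)_\infty .
\]
With $\Theta^{(k)}=(t\,d/dt)^k\Theta$ and $1/k!=0$ for $k<0$, put
\[
F_{bo}(t_1,\dots,t_n)=\frac1{(q;q)_\infty}\sum_{\sigma\in S_n}
\frac{\det\Big(\frac{\Theta^{(j-i+1)}(t_{\sigma(1)}\cdots t_{\sigma(n-j)})}{(j-i+1)!}\Big)_{i,j=1}^n}
{\prod_{j=1}^n\Theta(t_{\sigma(1)}\cdots t_{\sigma(j)})}.
\]
For $n=0$ this is $(q;q)_\infty^{-1}$.

The Fock module $\mathcal F^\kappa$ of $\hgl$ of level $\kappa=\pm1$ is the exterior algebra ($\kappa=1$) or the symmetric algebra ($\kappa=-1$) on generators $a^\pm_r$, $r\in\hf+\Z_{\ge0}$. The generator $a_r^\pm$ has energy $r$ and charge $\pm1$. It contributes $\pm t^{\pm r}$ to the eigenvalue of
\[
\A(t)=\sum_{i\in\Z}t^{i-\hf}E_{ii}+\frac{C}{t^{1/2}-t^{-1/2}} .
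\]
Let $\mathfrak A_k^\kappa(t_1,\dots,t_n)$ be the trace of $q^{L_0}\A(t_1)\cdots\A(t_n)$ on the subspace of charge $k$. The theorem of Bloch and Okounkov \cite{BO, Ok} states that
\begin{equation}\label{eq:BO}
\mathfrak A_k^1(t_1,\dots,t_n)=q^{k^2/2}(t_1\cdots t_n)^kF_{bo}(t_1,\dots,t_n).
\end{equation}
For $k\in\hf+\Z$ we take \eqref{eq:BO} as the definition of $\mathfrak A_k^1$.

\section{Correlation functions at the bottom levels}\label{sec:bottom}

\subsection{The $n$-point functions of level $\pm\hf$}

Set
\[
\phi(z)=\prod_{i\ge1}(1-x_iz)(1-x_i/z),\qquad \mathbf Z(z)=\langle\phi(z)\rangle_1 .
\]
The character of a neutral fermion, without zero mode, is $\phi(-1)^{1/2}$. That of a neutral boson is $\phi(1)^{-1/2}$. Changing the sign of the argument inserts the parity operator. Define
\[
K(z,t)=\frac{\vartheta(zt)}{\vartheta(z)\Theta(t)}\quad(\text{types }C,D),\qquad
K(z,t)=\frac{\Theta(zt)}{\Theta(z)\Theta(t)}-\frac{z+1}{2(z-1)}\quad(\text{type }B).
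\]
The singularity of the second expression at $z=1$ is removable. For $B\ne\emptyset$ let
\[
K_B(z)=\sum_{\eps\in\{\pm1\}^B}[\eps]\Big(z\frac{\partial}{\partial z}\Big)^{|B|-1}K(z,t_B^\eps).
\]

\begin{theorem}\label{th:half}
We have
\[
\mathbf Z(z)=(q^{r_1}z;q)_\infty(q^{r_1}/z;q)_\infty\exp\sum_{B\ne\emptyset}u_BK_B(z).
\]
Hence, for $\kappa,z\in\{\pm1\}$, the coefficient of $u_1\cdots u_n$ in $\langle\phi(z)^{\kappa/2}\rangle_{\kappa/2}=\mathbf Z(z)^{\kappa/2}$ is
\[
(q^{r_1}z;q)_\infty^{\kappa}\sum_\PP\Big(\frac\kappa2\Big)^{|\PP|}\prod_{B\in\PP}K_B(z).
\]
\end{theorem}

The case $\kappa=1$, $z=-1$ solves the recursions in \cite[Propositions 4.2 and 7.2]{TW}, up to the factor $q^{1/16}$ in type $B$.

\begin{proof}
Kronecker's identity (cf. \cite[Section 3]{Z}) says that, for $q<|y|,|t|<q^{-1}$,
\[
\frac{\Theta(yt)}{\Theta(y)\Theta(t)}=\frac{y+1}{2(y-1)}+\frac{t+1}{2(t-1)}-\sum_{m,k\ge1}q^{mk}(y^mt^k-y^{-m}t^{-k}).
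\]
In type $B$ take $y=z$. In types $C,D$ take $y=q^{1/2}z$, expand the first term in powers of $y$, and use $t^{1/2}\Theta(yt)/\Theta(y)=\vartheta(zt)/\vartheta(z)$. In all cases we obtain, for $|z|$ near $1$,
\[
K(z,t)=\tfrac12\gamma(t)-\sum_{i,m\ge1}q^{mr_i}(z^mt^{r_i}-z^{-m}t^{-r_i}).
\]
Now $\gamma(t^{-1})=-\gamma(t)$ and $\sum_\eps[\eps](t_B^\eps)^{\pm r}=(\pm1)^{|B|}\prod_{j\in B}(t_j^r-t_j^{-r})$. Therefore
\[
K_B(z)=\delta_{|B|,1}\gamma(t_B)-\sum_{i,m\ge1}m^{|B|-1}q^{mr_i}(z^m+z^{-m})\prod_{j\in B}(t_j^{r_i}-t_j^{-r_i}).
\]
This is the coefficient of $u_B$ in the exponent of Lemma~\ref{lem:prod} for $\chi=\phi(z)$ and $c=1$. The identity extends to all $z$ by meromorphic continuation.
\end{proof}

\subsection{The $n$-point $\hgl$-function of level $-1$}

Introduce the partial theta function
\[
\Psi(y)=\sum_{m\ge0}(-1)^mq^{m(m+1)/2}y^{m+\hf}.
\]

\begin{theorem}\label{th:minus}
Let $k\in\Z$ and $T=t_1\cdots t_n$. Then $\mathfrak A_k^{-1}(t_1,\dots,t_n)$ is equal to
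\[
\sum_\PP(q;q)_\infty^{p-2}\prod_{B\in\PP}F_{bo}(\bt_B)\cdot
\frac{d^p}{ds^p}\bigg|_{s=0}\bigg[\Big(\frac s{\Theta(e^s)}\Big)^{p+1}e^{ks}\,\Psi(q^kTe^s)\prod_{B\in\PP}\Theta(t_Be^{-s})\bigg],
\]
where $p=|\PP|$.
\end{theorem}

For example,
\[
\mathfrak A_k^{-1}(t)=\frac1{(q;q)_\infty^2}\Big(t\frac d{dt}+k-\frac{\Theta^{(1)}(t)}{\Theta(t)}\Big)\Psi(q^kt).
\]

\begin{proof}
Put $\mathbf A_k^\kappa=\sum_Bu_B\mathfrak A_k^\kappa(\bt_B)$. The monomial basis of $\mathcal F^\kappa$ gives, for $|z|=1$,
\[
\sum_{k\in\Z}z^k\mathbf A_k^\kappa=
\bigg(e^{\sum_ju_j/(t_j^{1/2}-t_j^{-1/2})}\prod_{r,\pm}\Big(1+\kappa z^{\pm1}q^re^{\pm\sum_ju_jt_j^{\pm r}}\Big)\bigg)^{\kappa}.
\]
So $\sum_kz^k\mathbf A_k^{-1}$ is the inverse of $\sum_k(-z)^k\mathbf A_k^1$. By \eqref{eq:BO} and the Jacobi triple product, the latter equals
\[
\vartheta(z)+(q;q)_\infty\sum_{B\ne\emptyset}u_B\,\vartheta(zt_B)F_{bo}(\bt_B).
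\]
Invert this by a geometric series and take the coefficient of $u_1\cdots u_n$. The result is
\begin{equation}\label{eq:inv}
\sum_kz^k\mathfrak A_k^{-1}(t_1,\dots,t_n)=\sum_\PP p!\,(q;q)_\infty^p\,G_\PP(z)\prod_{B\in\PP}F_{bo}(\bt_B),
\end{equation}
where $G_\PP(z)=(-1)^p\vartheta(z)^{-p-1}\prod_{B\in\PP}\vartheta(zt_B)$.

From $\vartheta(qz)=-q^{-1/2}z^{-1}\vartheta(z)$ we get
\[
G_\PP(q^{-m}z)=(-T/z)^mq^{m^2/2}G_\PP(z).
\]
Hence the integral of $G_\PP(z)z^{-k-1}$ over $|z|=q^{-m}$ tends to $0$ as $m\to\infty$. The coefficient of $z^k$ in $G_\PP$ is thus minus the sum of the residues of $G_\PP(z)z^{-k-1}dz$ at $z=q^{-m-1/2}$, $m\ge0$. Substituting $z=q^{-m-1/2}e^{-s}$, we find that it equals
\[
\Res_{s=0}\;G_\PP(q^{-\hf}e^{-s})\,e^{ks}\sum_{m\ge0}(-Te^s)^mq^{m(m+1)/2+k(m+\hf)}\,ds .
\]
Since $\vartheta(q^{-1/2}/y)=(q;q)_\infty^2\,y^{-1/2}\Theta(y)$ and $\Theta(1/y)=-\Theta(y)$, this is
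\[
(q;q)_\infty^{-2}\Res_{s=0}\;\frac{e^{ks}\,\Psi(q^kTe^s)\prod_B\Theta(t_Be^{-s})}{\Theta(e^s)^{p+1}}\,ds .
\]
The function $\Theta(e^s)$ has a simple zero at $s=0$. The factor $1/p!$ in the formula for this residue cancels the $p!$ in \eqref{eq:inv}, and the theorem follows.
\end{proof}

\section{Correlation functions on modules from Howe dualities}\label{sec:howe}

\subsection{The Howe dualities}

Fix $\kappa=\pm1$, with $\kappa=1$ in type $B$. Put $N_\pm=\prod_i(1\pm\kappa x_i)^\kappa$. Define $E_k$ by the following expansions on $|z|=1$:
\[
E(z)=\sum_kE_kz^k=
\begin{cases}
\phi(-\kappa z)^\kappa, & k\in\Z,\ \text{ in types } C,D,\\
(z^{1/2}+z^{-1/2})\phi(-z), & k\in\hf+\Z,\ \text{ in type } B.
\end{cases}
\]
The corresponding generating functions are now known:
\begin{equation}\label{eq:EN}
\begin{aligned}
\mathbf N_\pm&:=\langle N_\pm\rangle_{\kappa/2}=\mathbf Z(\mp\kappa)^{\kappa/2},\\
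\mathbf E_k&:=\langle E_k\rangle_\kappa=q^{-o}\sum_{B\subseteq[n]}u_B\sum_{\eps\in\{\pm1\}^B}[\eps]\,\mathfrak A_k^\kappa(\bt_B^\eps),
\end{aligned}
\end{equation}
where $o=\frac18$ in type $B$ and $o=0$ otherwise. Indeed, in types $C,D$ the series $E_k$ is the character of the charge $k$ subspace of $\mathcal F^\kappa$, and $\X(t)=\A(t)-\A(t^{-1})$. In type $B$ the formula for $\mathbf E_k$ is the level one identity \cite[Lemma 6.3]{TW}.

We use the following dual pairs $(G,\g)$ of \cite[Sections 3--6]{W1}. Here $M=2l$ or $2l+1$, and the level is $\kappa M/2$.
\[
\begin{array}{ll}
\kappa=1: & (Sp(2l),c_\infty),\ \ (O(M),d_\infty),\ \ (Pin(2l),b_\infty),\ \ (Spin(2l+1),b_\infty);\\[2pt]
\kappa=-1: & (Sp(2l),d_\infty),\ \ (O(M),c_\infty).
\end{array}
\]
In each case a Fock space decomposes as $\bigoplus_VV\otimes L_V$, with $L_V$ an irreducible highest weight $\g$-module. The sum runs over the irreducible $G$-modules $V$, restricted to those with half-integral weights in type $B$. For $Spin(2l+1)$ every summand occurs twice. The $L_V$ with $\kappa=1$ exhaust the nontrivial irreducible integrable quasifinite highest weight modules.

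In types $C,D$ the Fock space is the exterior or symmetric algebra on one copy of $\C^M$ for each $i\ge1$. So the trace of $g\prod x_i^{h_i}$ on it, for $g\in G$, is
\begin{equation}\label{eq:fock}
\prod_{i\ge1}\det(1+\kappa x_ig)^\kappa .
\end{equation}
In type $B$, for a torus element $g=(z_1,\dots,z_l)$, the trace is $\prod_aE(z_a)$ if $M=2l$, and $2N_+\prod_aE(z_a)$ if $M=2l+1$.

Let $V_\la$ have highest weight $\la_1\ge\dots\ge\la_l\ge0$. For $O(2l+1)$, and for $O(2l)$ with $\la_l=0$, there are two such modules $V_\la^\pm$, called $\la$ and $\la\otimes\det$ in \cite{TW}. They are distinguished by the eigenvalue $\pm1$ of a reflection $\tau$ on the highest weight vector. For odd $M$, $\tau$ negates the zero weight vector of $\C^M$. For even $M$, it exchanges the vectors of weights $z_l$ and $z_l^{-1}$.

\subsection{The $n$-point functions of level $\pm M/2$}

Define
\[
\Delta^\pm_{m,s}=\det\big(\mathbf E_{\la_a-a+b}\pm\mathbf E_{\la_a-a-b+s}\big)_{a,b=1}^m ,
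\]
where an empty determinant is $1$.

\begin{theorem}\label{th:howe}
The $n$-point function of the irreducible module $L_V$ is the coefficient of $u_1\cdots u_n$ in the following expression.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{lll}
G & V & \langle L_V\rangle\\ \hline
Sp(2l) & V_\la & \Delta^-_{l,2l+2}\\
O(2l),\ Pin(2l) & V_\la,\ \la_l>0 & \hf\Delta^+_{l,2l}\\
O(2l) & V^\pm_\la,\ \la_l=0\quad & \frac14\Delta^+_{l,2l}\pm\hf\mathbf N_+\mathbf N_-\Delta^-_{l-1,2l}\\
O(2l+1) & V_\la^\pm & \hf\mathbf N_+\Delta^-_{l,2l+1}\pm\hf\mathbf N_-\Delta^+_{l,2l+1}\\
Spin(2l+1) & V_\la & \mathbf N_+\Delta^-_{l,2l+1}
\end{array}
\]
\end{theorem}

\begin{proof}
In every product in the table, the levels of the factors add up to $\kappa M/2$. By Lemma~\ref{lem:mult} it suffices to prove the same formulas for $\ch L_V$, with $E_k,N_\pm$ in place of $\mathbf E_k,\mathbf N_\pm$. We use $\Delta$ in this sense below.

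Let $Y$ be a root system of type $C_l$, $B_l$ or $D_l$, with Weyl vector $\varrho$ and irreducible characters $\chi^Y_\la$. By the Weyl character formula, the coefficient of $\chi_\la^Y$ in $\prod_aE(z_a)$ is
\[
\sum_{\sigma\in W(Y)}\det(\sigma)\prod_{a=1}^lE_{(\la+\varrho-\sigma\varrho)_a}.
\]
Summing first over the sign changes turns this into
\begin{equation}\label{eq:weyl}
\Delta^-_{l,2l+2}\ \ (Y=C_l),\qquad \Delta^-_{l,2l+1}\ \ (Y=B_l),\qquad \tfrac12\Delta^+_{l,2l}\ \ (Y=D_l).
\end{equation}
For $D_l$ we used $\varrho_l=0$.

Take the trace of a torus element on the Fock space and apply \eqref{eq:weyl}. This proves the first, second and fifth lines. It also shows that $\ch L_{V_\la^+}+\ch L_{V_\la^-}$ is $\hf\Delta^+_{l,2l}$ in the third line and $N_+\Delta^-_{l,2l+1}$ in the fourth. It remains to find $D_\la=\ch L_{V_\la^+}-\ch L_{V_\la^-}$.

Let $M=2l$ and $g=\tau\cdot(z_1,\dots,z_{l-1},1)$. Its eigenvalues are $z_a^{\pm1}$ ($a<l$), $1$ and $-1$. Its trace on $V_\la$ is zero if $\la_l>0$, since $V_\la$ is then induced from $SO(2l)$. Its trace on $V_\la^\pm$ is $\pm\chi_\la^{C_{l-1}}(z_1,\dots,z_{l-1})$, by Weyl's formula on the second component of $O(2l)$ \cite[Chapter VII, Section 9]{We}. So \eqref{eq:fock} gives
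\[
N_+N_-\prod_{a<l}E(z_a)=\sum_{\la_l=0}\chi^{C_{l-1}}_\la D_\la .
\]
By \eqref{eq:weyl}, $D_\la=N_+N_-\Delta^-_{l-1,2l}$.

Let $M=2l+1$ and $g=\tau\cdot(-z_1,\dots,-z_l)$. This is the product of the torus element $(z_1,\dots,z_l)$ and the central element $-I$, which acts on $V_\la^\pm$ by $\pm(-1)^{|\la|}$. Hence
\[
N_-\prod_aE(-z_a)=\sum_\la(-1)^{|\la|}\chi_\la^{B_l}D_\la .
\]
The substitution $E_k\mapsto(-1)^kE_k$ changes $\Delta^-_{l,2l+1}$ into $(-1)^{|\la|}\Delta^+_{l,2l+1}$. Thus $D_\la=N_-\Delta^+_{l,2l+1}$.
\end{proof}

\begin{remark}
Expanding the first line for $\kappa=1$ gives the corrected form of \cite[Theorem 5.1]{TW}. With $k=\la+\varrho-\sigma\varrho$, it reads
\[
\sum_{\sigma\in W(C_l)}\det(\sigma)\,q^{\Vert k\Vert^2/2}
\sum_{B_1\sqcup\dots\sqcup B_l=[n]}\ \prod_{a=1}^l\ \sum_{\eps\in\{\pm1\}^{B_a}}[\eps]\,(t^\eps_{B_a})^{k_a}F_{bo}(\bt^\eps_{B_a}),
\]
where the $B_a$ may be empty. The same argument, with Weyl group $S_l$, applies to the pair $(GL(l),\hgl)$ on $(\mathcal F^\kappa)^{\otimes l}$. The $n$-point function of the module paired with $V_\la$ is the coefficient of $u_1\cdots u_n$ in $\det(\mathbf A^\kappa_{\la_a-a+b})_{a,b=1}^l$.
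\end{remark}

\section{Correlation functions on modules of arbitrary level}\label{sec:all}

In this section $\Lambda$ is any quasifinite weight, of level $c\in\C$.

\subsection{The Kazhdan-Lusztig character formula}

Let $W=\bigcup_RW_R$, where $W_R$ is the group of signed permutations of $\{\pm1,\dots,\pm R\}$. It acts by $\sigma\ep_j=\ep_{\sigma(j)}$, with $\ep_{-i}=-\ep_i$. We write $|\sigma|$ for the underlying permutation. Identify $\Lambda+\rho$ with
\[
\sum_{i\ge1}(c+\rho_i-\Lambda(h_i))\ep_i .
\]
Call a root $\alpha$ \emph{integral} if $(\Lambda+\rho,\alpha^\vee)\in\Z$. The reflections in the integral roots generate a Coxeter group $W_\Lambda\subseteq W$, with length function $\ell$. The subgroup $W_\Lambda\cap W_R$ is the stabilizer of the dominant vector $\sum_{i>R}i\ep_i$. It is therefore a standard parabolic subgroup, and it is the integral Weyl group for $\g_R$.

Only finitely many positive roots satisfy $\operatorname{Re}(\Lambda+\rho,\alpha^\vee)\le0$. So we can write
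\[
\Lambda+\rho=y\mu,\qquad \mu=\sum_j\mu_j\ep_j,
\]
where $(\mu,\alpha^\vee)\ge0$ for all positive integral roots $\alpha$, and $y\in W_\Lambda$ has maximal length subject to this equation. Fix $N\ge0$ such that
\begin{equation}\label{eq:N}
y\in W_{N+1},\qquad \mu_j=c+\rho_j\ \text{ for } j>N,\qquad \operatorname{Re}\mu_{N+1}>0 .
\end{equation}

Let $Q_{y,\sigma}$ be the inverse Kazhdan-Lusztig polynomials of $W_\Lambda$. They may be computed in any $W_\Lambda\cap W_R$ containing $y$ and $\sigma$. Put $f(\sigma)=Q_{y,\sigma}(1)$ for $\sigma\in W_\Lambda$, and $f(\sigma)=0$ for all other $\sigma\in W$. Equivalently, for $\sigma\in W_\Lambda$, $f(\sigma)$ is the coefficient of $C_y$ when $\sigma$ is expanded in the Kazhdan-Lusztig basis
\[
C_z=\sum_x(-1)^{\ell(z)-\ell(x)}P_{x,z}(1)\,x
\]
of $\Z W_\Lambda$ \cite{KL}. Set
\[
g(\sigma)=\det(y)\,(-1)^{\#\{j>0\,:\,\sigma(j)<0\}}f(\sigma).
\]

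For large $R$, the weight spaces of $L(\Lambda)$ on which all $h_i$ with $i>R$ vanish form an irreducible highest weight $\g_R$-module $L_R$. We use the Kazhdan-Lusztig formula for arbitrary highest weights \cite[Theorem 1.1]{KT}. It states that $\ch L_R$ is the sum over $\sigma\in W_\Lambda\cap W_R$ of $\det(y\sigma)Q_{y,\sigma}(1)$ times the character of the Verma module of highest weight $\sigma\mu-\rho$. Write $V(\xi_1,\xi_2,\dots)=\prod_{i<j}(\xi_j-\xi_i)$. Since $e^{\ep_i}=x_i^{-1}$, the formula becomes
\begin{equation}\label{eq:KL}
\ch L_R=\frac{(x_1\cdots x_R)^{c+\rho_1}}{V\big((x_i+x_i^{-1})_{i\le R}\big)\prod_{i\le R}\delta(x_i)}
\sum_{\sigma\in W_R}\sgn|\sigma|\;g(\sigma)\prod_{j=1}^Rx_{|\sigma(j)|}^{-\sgn(\sigma(j))\mu_j}.
\end{equation}

\subsection{A finite expansion of the coefficients}

For a nonzero integer $i$, put $\bar i=i$ if $|i|\le N$, and $\bar i=\sgn(i)\infty$ otherwise. Let $H=\{1,-1\}$ if $2c\in\Z$, and $H=\{0\}$ otherwise.

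\begin{definition}
A \emph{pattern} is a sequence $\pi=(\pi_1,\dots,\pi_{N+m})$, $m\ge0$, with entries in $\{\pm1,\dots,\pm N,\pm\infty\}$, such that:
\begin{enumerate}
\item[(i)] the finite values $|\pi_b|$ are distinct;
\item[(ii)] $0>\pi_{N+1}\ge\dots\ge\pi_{N+m}$, and among these entries $-\infty$ occurs at most $\ell(y)$ times if $2c\in\Z$, and not at all if $2c\notin\Z$;
\item[(iii)] if $b\le N$ and $\pi_b=\pm\infty$, then $\pm\mu_b-\mu_{N+1}\in\Z$.
\end{enumerate}
\end{definition}

There are finitely many patterns. For $\sigma\in W$ let $k(\sigma)=\#\{j>N:\sigma(j)<0\}$. Let $J_\pi(\sigma)$ be the set of sequences $(j_1,\dots,j_{N+m})$ of distinct positive integers with $j_b=b$ for $b\le N$ and $\overline{\sigma(j_b)}=\pi_b$ for all $b$. For $\eta\in H$ define
\[
n_{\eta,\pi}(\sigma)=\sum_{J_\pi(\sigma)}\eta^{k(\sigma)-m},\qquad\text{with } 0^0=1 .
\]

\begin{prop}\label{prop:finite}
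There are unique rational numbers $c_{\eta,\pi}$ such that
\begin{equation}\label{eq:finite}
g=\sum_{\eta\in H}\sum_\pi c_{\eta,\pi}\,n_{\eta,\pi}\qquad\text{on } W.
\end{equation}
They are already determined by the restriction of \eqref{eq:finite} to the finite group $W_{2N+2\ell(y)+1}$.
\end{prop}

\begin{proof}
\emph{Step 1: invariance.} For $j>N$ the transposition $s=(j,j+1)$ is a simple reflection of $W_\Lambda$ outside $W_{N+1}$. By \eqref{eq:N} we have $sy>y$ and $ys>y$. The right ideal $(s-1)\Z W_\Lambda$ lies in the span of the $C_z$ with $sz<z$, and symmetrically on the other side \cite{KL}. Hence $f(s\sigma)=f(\sigma)=f(\sigma s)$.

So $f$ and $g$ are constant on the double cosets of the group of finitary permutations of $\{N+1,N+2,\dots\}$. The double coset of $\sigma\in W_R$ is determined by the multiset of pairs $(\bar j,\overline{\sigma(j)})$, $1\le j\le R$. It is therefore determined by the \emph{head} $(\overline{\sigma(1)},\dots,\overline{\sigma(N)})$ and the numbers
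\[
k_i=\#\{j>N:\overline{\sigma(j)}=-i\},\qquad i\in\{1,\dots,N,\infty\}.
\]
For a given head, $k_i=0$ if $i\le N$ and $i$ or $-i$ occurs in the head. The remaining $k_i$ with $i\le N$ range freely over $\{0,1\}$, and $k_\infty$ ranges over $\Z_{\ge0}$. Each double coset meets $W_{2N+k_\infty}$.

If $\sigma\in W_\Lambda$, then $\sigma\mu-\mu$ has integral coordinates. So $g(\sigma)=0$ unless the head satisfies (iii). For the same reason, $g(\sigma)=0$ if $2c\notin\Z$ and $k_\infty>0$.

\emph{Step 2: a difference equation.} Suppose that $2c\in\Z$, and put $a=\ell(y)$. Given $\sigma\in W$, choose $a+1$ disjoint pairs $\{i_e,i_e+1\}$, $0\le e\le a$, of integers larger than $N$ and fixed by $\sigma$. Let $s_e$ and $s'_e$ be the reflections in $\ep_{i_e+1}-\ep_{i_e}$ and $\ep_{i_e+1}+\ep_{i_e}$. We claim that
\begin{equation}\label{eq:diff}
\sum_{S\subseteq\{0,\dots,a\}}(-1)^{|S|}f\Big(\sigma\prod_{e\in S}s'_e\Big)=0 .
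\end{equation}
Since $2c\in\Z$, the group $W_\Lambda$ contains the $s_e'$ and all even sign changes of the coordinates beyond $N$. So all terms of \eqref{eq:diff} vanish if $\sigma\notin W_\Lambda$. Let $\sigma\in W_\Lambda$. Changing the signs of the coordinates $i_e$, and of one further coordinate if necessary, conjugates $\prod_e(s'_e-1)$ into
\[
\prod_e(s_e-1)=C_{s_0\cdots s_a}.
\]

We work in a finite Weyl group $W_\Lambda\cap W_R$ containing all these elements. Lusztig's $\mathbf a$-function has the following properties \cite[Chapters 13--15]{Lu}:
\begin{itemize}
\item $\mathbf a(z)\le\ell(z)$, with equality if $z$ is the longest element of a standard parabolic subgroup;
\item the two-sided ideal generated by $C_z$ lies in the span of the $C_{z'}$ with $\mathbf a(z')\ge\mathbf a(z)$.
\end{itemize}
Here $\mathbf a(s_0\cdots s_a)=a+1>\mathbf a(y)$. So $C_y$ does not occur in $\sigma\prod_e(s'_e-1)$, which proves \eqref{eq:diff}.

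Multiplying $\sigma$ on the right by $\prod_{e\in S}s'_e$ raises $k_\infty$ by $2|S|$ and preserves the head and $k_1,\dots,k_N$. Fix the latter data, and let $\mathsf T$ be the shift $k_\infty\mapsto k_\infty+1$. By \eqref{eq:diff}, $(\mathsf T^2-1)^{a+1}$ kills $f$, and hence also $g$. Thus
\[
g=g_+(k_\infty)+(-1)^{k_\infty}g_-(k_\infty),
\]
with polynomials $g_\pm$ of degree at most $a$. These are determined by the values of $g$ at $0\le k_\infty\le2a+1$.

\emph{Step 3: a basis.} Given a pattern $\pi$, let $I$ be the set of finite values $|\pi_b|$ with $b>N$, and let $m'=m-|I|$. The function $n_{\eta,\pi}$ vanishes unless the head is $(\pi_1,\dots,\pi_N)$. In that case
\[
n_{\eta,\pi}=\eta^{k_1+\dots+k_N+k_\infty-m}\;k_\infty(k_\infty-1)\cdots(k_\infty-m'+1)\prod_{i\in I}k_i
\qquad(\eta=\pm1),
\]
while $n_{0,\pi}$ is the indicator function of the double coset with $k_i=1$ for $i\in I$ and all other $k_i$ zero. In both cases the $n_{\eta,\pi}$ form a basis over $\mathbb Q$ of the space of functions having the properties found in Steps 1 and 2. Such a function is determined by its values on $W_{2N+2a+1}$.
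\end{proof}

\subsection{The $n$-point functions of level $c$}

For $\eta\in H$ put
\[
v(x)=x^{-1}+\eta^2x,\qquad \phi_\eta(z)=\prod_{i\ge1}(1-x_i/z)(1-\eta^2x_iz),
\]
and define $\nu$ and $\beta(x)$ by the table
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 & \eta=0 & \eta=\pm1,\ \mu_{N+1}\notin\Z & \eta=1,\ \mu_{N+1}\in\Z & \eta=-1,\ \mu_{N+1}\in\Z\\ \hline
\nu & \mu_{N+1} & \hf & 0 & 1\\
\beta(x) & 1 & 1+\eta x & 1 & 1-x^2
\end{array}
\]
Then $d=\mu_{N+1}-\nu$ is a nonnegative integer. By \eqref{eq:N},
\begin{equation}\label{eq:level}
c=d-N+\nu-\rho_1 .
\end{equation}

Let $\pi$ be a pattern of length $p=N+m$. Introduce variables $z_1,\dots,z_{d+m}$ and $w_1,\dots,w_p$, and set
\begin{align*}
\Phi_{\eta,m}={}&\prod_i\frac{\beta(x_i)}{\delta(x_i)}\prod_{i<j}(1-x_ix_j)^{\eta^2-1}\cdot
\frac{\prod_{a=1}^{d+m}\phi_\eta(z_a)}{\prod_{b=1}^p\phi_\eta(w_b)},\\[4pt]
\omega_{\eta,\pi}={}&(-1)^{\frac{p(p+1)}2}\,
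\frac{V\big((v(z_a))_a\big)\,V\big((v(w_b))_b\big)}{\prod_{a,b}\big(v(w_b)-v(z_a)\big)}
\prod_{a=1}^dz_a^{a-1}\prod_{b=1}^Nw_b^{-\sgn(\pi_b)\mu_b}\\
&\times\prod_{e=1}^m\frac{z_{d+e}^d\,w_{N+e}^{\mu_{N+1}}}{1-z_{d+e}w_{N+e}}
\prod_{a=1}^{d+m}\frac{\beta(z_a)\,dz_a}{2\pi\mathrm i\,z_a}
\prod_{b=1}^p\frac{w_b^\nu\,v'(w_b)\,dw_b}{2\pi\mathrm i\,\beta(w_b)} .
\end{align*}
The contour $\Gamma_\pi$ is the following product of positively oriented circles.
\begin{itemize}
\item Each $z_a$ runs over the unit circle.
\item If $|\pi_b|=i$ is finite, $w_b$ runs over a small circle about $q^{r_i}$, and its powers take principal values.
\item If $|\pi_b|=\infty$, $w_b$ runs over $|w_b|=q^{r_{N+1}-1/4}$. By (ii) and (iii), the total exponent of $w_b$ is then an integer.
\end{itemize}
Thus, for small $u$, the circle of $w_b$ lies inside the unit disc and encloses exactly those $x_i$ with $\bar i=|\pi_b|$.

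\begin{theorem}\label{th:main}
Let $\g$ be $b_\infty$, $c_\infty$ or $d_\infty$, and let $\Lambda$ be any quasifinite weight, of level $c\in\C$. For every $n\ge0$, the $n$-point function of $L(\Lambda)$ is the coefficient of $u_1\cdots u_n$ in the finite sum
\[
\langle L(\Lambda)\rangle=\sum_{\eta\in H}\sum_\pi c_{\eta,\pi}\int_{\Gamma_\pi}\langle\Phi_{\eta,m}\rangle_c\;\omega_{\eta,\pi}.
\]
Here $\langle\Phi_{\eta,m}\rangle_c$ is given by Lemma~\ref{lem:prod}. If $2c\in\Z$, write $\beta(x)/\delta(x)=(1-x)^{n_+}(1+x)^{n_-}$. Then
\[
\langle\Phi_{\eta,m}\rangle_c=\mathbf Z(1)^{n_+/2}\,\mathbf Z(-1)^{n_-/2}\,\frac{\prod_a\mathbf Z(z_a)}{\prod_b\mathbf Z(w_b)},
\]
with $\mathbf Z$ the theta expression of Theorem~\ref{th:half}.
\end{theorem}

The proof needs one identity for determinants. Let $P_k$ be a monic polynomial of degree $k$ for each $k\ge0$. Let $v_1,\dots,v_R$ be distinct numbers, and put $U(\xi)=\prod_{i\le R}(v_i-\xi)$. Take $i_1,\dots,i_p\in\{1,\dots,R\}$ and $j_{N+1},\dots,j_p>N$, and put $j_b=b$ for $b\le N$. Write $j^*=d+j-N-1$ and
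\[
(l_1,\dots,l_{d+m})=(0,1,\dots,d-1,j_{N+1}^*,\dots,j_p^*).
\]

\begin{lemma}\label{lem:det}
Expand the polynomial
\begin{equation}\label{eq:poly}
(-1)^{\frac{p(p+1)}2}\,\frac{V(\xi_1,\dots,\xi_{d+m})\,V(v_{i_1},\dots,v_{i_p})}{\prod_{a,b}(v_{i_b}-\xi_a)}\cdot\frac{\prod_aU(\xi_a)}{\prod_bU'(v_{i_b})}
\end{equation}
in products of the $P_k(\xi_a)$. The coefficient of $\prod_aP_{l_a}(\xi_a)$ is zero unless the $j_b$ are distinct and at most $R$. In that case it equals $\det\mathcal M/V(v_1,\dots,v_R)$. Here $\mathcal M$ is the $R\times R$ matrix whose column $j_b$ is the $i_b$-th unit vector, and whose remaining columns $j$ are $(P_{j^*}(v_i))_i$.
\end{lemma}

\begin{proof}
Everything vanishes if two of the $i_b$ coincide. Otherwise we may renumber the $v_i$ so that $i_b=b$, since $\det\mathcal M$ and $V(v_1,\dots,v_R)$ change by the same sign. We have
\[
\prod_{b\le p}U'(v_b)=(-1)^{\frac{p(p+1)}2}V(v_1,\dots,v_p)^2\prod_{b\le p<i}(v_i-v_b).
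\]
So \eqref{eq:poly} equals
\[
V(\xi_1,\dots,\xi_{d+m},v_{p+1},\dots,v_R)\big/V(v_1,\dots,v_R).
\]
This is antisymmetric in the $\xi_a$, and has degree $R^*$ in each of them. The first claim follows.

The numerator is the determinant of the values of $P_0,\dots,P_{R^*}$ at its arguments. Move the columns $l_1,\dots,l_{d+m}$ to the front, and let $\varsigma$ be the sign of this permutation. The required coefficient of the numerator is $\varsigma\det(P_{j^*}(v_i))$, where $i>p$ and $j\notin\{j_1,\dots,j_p\}$. Moving the columns $j_1,\dots,j_p$ of $\mathcal M$ to the front also has sign $\varsigma$, so $\det\mathcal M$ has the same value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Insert \eqref{eq:finite} into \eqref{eq:KL}, and consider the contribution of one function $n_{\eta,\pi}$. Interchange the sums over $\sigma$ and over $J_\pi(\sigma)$. The sum in \eqref{eq:KL} becomes a sum of $R\times R$ determinants, indexed by distinct $j_{N+1},\dots,j_p\in\{N+1,\dots,R\}$. In column $j_b$, the entry in row $i$ is
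\[
x_i^{-\sgn(\pi_b)\mu_{j_b}}\ \text{ if } \bar i=|\pi_b|,\qquad 0\ \text{ otherwise}.
\]
In every other column $j$ it is $x_i^{-\mu_j}+\eta x_i^{\mu_j}$.

Define monic polynomials $P_k$ by
\[
x^{-\nu}\beta(x)P_k(v(x))=x^{-\nu-k}+\eta x^{\nu+k},
\]
except that $P_0=1$ when $\eta=1$ and $\nu=0$. In that exceptional case $d\ge1$. Since $\mu_j=\nu+j^*$ for $j>N$, the entries $x_i^{-\mu_j}+\eta x_i^{\mu_j}$ are always equal to $x_i^{-\nu}\beta(x_i)P_{j^*}(v_i)$, where $v_i=v(x_i)$. Take the factor $x_i^{-\nu}\beta(x_i)$ out of row $i$, and expand the columns $j_b$ in unit vectors. The determinant becomes
\[
\prod_{i\le R}x_i^{-\nu}\beta(x_i)\sum_{\substack{i_1,\dots,i_p\le R\\ \bar i_b=|\pi_b|}}\ \prod_{b=1}^p\frac{x_{i_b}^{\nu-\sgn(\pi_b)\mu_{j_b}}}{\beta(x_{i_b})}\cdot\det\mathcal M .
\]
Apply Lemma~\ref{lem:det}. By its first claim, we may then let each of $j_{N+1},\dots,j_p$ run independently over all integers larger than $N$. We now perform three operations.

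First, the coefficient of $P_k$ in a polynomial $G$ is
\[
\oint_{|z|=1}z^k\beta(z)G(v(z))\frac{dz}{2\pi\mathrm i\,z},
\]
as one checks on $G=P_j$. This introduces the variables $z_a$, with $\xi_a=v(z_a)$.

Second, $1/U'(v_i)$ is the residue of $v'(w)\,dw/U(v(w))$ at $w=x_i$. So the sum over $i_b$ is the integral over the circle of $w_b$, provided that no other pole is enclosed. The poles coming from $\beta(w_b)$ and from $v(w_b)-v(z_a)$ lie on the unit circle. There is no pole at $w_b=0$ once $R$ is large, because $1/U(v(w))=O(w^R)$. This holds uniformly in the $j_b$, since for $b>N$ the exponent of $w_b$ increases with $j_b$.

Third, the sum over $j_{N+e}$ is now the geometric series
\[
\sum_{j>N}z_{d+e}^{j^*}\,w_{N+e}^{\mu_j}=\frac{z_{d+e}^d\,w_{N+e}^{\mu_{N+1}}}{1-z_{d+e}w_{N+e}},
\]
which converges uniformly on $\Gamma_\pi$.

Altogether, the contribution of $n_{\eta,\pi}$ to $\ch L_R$ is
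\[
(x_1\cdots x_R)^{c+\rho_1-\nu}\prod_{i\le R}\frac{\beta(x_i)}{\delta(x_i)}\cdot
\frac{V(v_1,\dots,v_R)}{V\big((x_i+x_i^{-1})_{i\le R}\big)}
\int_{\Gamma_\pi}\frac{\prod_aU(v(z_a))}{\prod_bU(v(w_b))}\;\omega_{\eta,\pi}.
\]
We have $v(x)-v(z)=x^{-1}(1-x/z)(1-\eta^2xz)$. So the ratio of Vandermonde products is $\prod_{i<j\le R}(1-x_ix_j)^{\eta^2-1}$, and $x_1\cdots x_R\,U(v(z))$ is the product $\phi_\eta(z)$ truncated to $i\le R$. The remaining power of $x_1\cdots x_R$ is $c+\rho_1-\nu-d+N$, which is zero by \eqref{eq:level}. The contribution is therefore the integral against $\omega_{\eta,\pi}$ of $\Phi_{\eta,m}$, truncated to indices at most $R$.

Let $R\to\infty$. Then $\ch L_R\to\ch L(\Lambda)$, and the truncated products converge uniformly on $\Gamma_\pi$ for small $u$. Hence
\[
\ch L(\Lambda)=\sum_{\eta,\pi}c_{\eta,\pi}\int_{\Gamma_\pi}\Phi_{\eta,m}\;\omega_{\eta,\pi}.
\]
Neither $\Gamma_\pi$ nor $\omega_{\eta,\pi}$ depends on $u$, so we may apply $\langle\,\cdot\,\rangle_c$ under the integral sign. This proves the first formula.

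If $2c\in\Z$, then $\phi_\eta=\phi$ and $n_++n_-=2\nu-2\rho_1$. Thus $\Phi_{\eta,m}$ is a product of powers of $\phi$, whose exponents add up to $c$ by \eqref{eq:level}. The second formula follows from Lemma~\ref{lem:mult}.
\end{proof}

\subsection{A $c_\infty$-module of level $0$}

We end with a module which occurs in none of the dualities of Section~\ref{sec:howe}. Let $\g=c_\infty$, $c=0$ and $\Lambda(h_i)=2\delta_{i,1}$. Then $W_\Lambda=W$ and $\mu_j=j$. The element $y$ is the sign change of $\ep_1$, and we may take $N=0$.

By the proof of Proposition~\ref{prop:finite}, $f$ depends only on $k=k(\sigma)$ and is determined by its values for $k\le3$. Evaluating at the longest elements of $W_0,\dots,W_3$ gives $0,1,1,2$. (The last value comes from the Kazhdan-Lusztig polynomial $P_{1,w_0y}=1+q^2$ of type $B_3$.) Hence $f=\lceil k/2\rceil$, and
\[
g=\tfrac14n_{1,\emptyset}-\tfrac14n_{-1,\emptyset}+\tfrac12n_{-1,(-\infty)} .
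\]
With $\kappa=1$ in \eqref{eq:EN}, Theorem~\ref{th:main} gives
\[
\langle L(\Lambda)\rangle=\frac{\mathbf E_0}{4\,\mathbf N_+\mathbf N_-}-\frac14
+\frac12\oint_{|z|=1}\oint_{|w|=q^{1/4}}\frac{\mathbf Z(z)}{\mathbf Z(w)}\,
\frac{w^2(1-z^2)}{(1-wz)^2(1-w/z)}\,\frac{dw}{2\pi\mathrm i\,w}\,\frac{dz}{2\pi\mathrm i\,z}.
\]

\end{document}
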